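\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{^{\mathsf T}}

\title[Few square graphs, always sums of squares]
{Discriminants of derivatives and of other real-root preservers:\\
few square graphs, always sums of squares}
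\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Shapiro conjectured that the discriminant of the $k$-th
derivative of a polynomial of degree $n$ is a positive combination of monomials
in the squared root differences. Riener and Shapiro showed that for $n-k=4$ this
holds exactly when $n\le22$, although the discriminant is always a sum of
squares. We extend both halves of their theorem. The square-graph conjecture
holds for only finitely many pairs with $k\ge1$ and $n-k\ge4$. For the first
derivative it holds exactly when $n\le6$, and for $n\ge36$ it holds exactly when
$k\in\{0,n-3,n-2\}$; we leave $135$ pairs undecided. Sums of squares, in
contrast, are always available. A linear operator $T$ preserves real-rootedness
if and only if the B\'ezout matrix of $TP$ is a sum of squares in the roots of
$P$. In that case $\disc(TP)$ is a sum of squares, even in the entries of a
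symmetric matrix with characteristic polynomial $P$. For derivatives we give the
certificate in closed form, as a sum over matchings. For finite free convolutions
we obtain a certificate in the roots of both factors.
\end{abstract}

\subjclass[2020]{Primary 26C10; Secondary 05C31, 12D10, 14P99, 15A15}

\keywords{discriminant, square-graph cone, sum of squares, B\'ezout matrix,
Hermite matrix, real-rootedness preserver, finite free convolution}

\maketitle

\section{Introduction}

Let
\[
P(t)=\prod_{i=1}^n(t-x_i),\qquad d_{ij}=(x_i-x_j)^2 .
\]
The discriminant of $P$ is the product of all the $d_{ij}$, so its sign at real
points can be read off from a formula. The discriminants of the derivatives of
$P$ are nonnegative too, by Rolle's theorem, and one would like formulas that
show this as well. Throughout we put $r=n-k$ and
\[
J_{n,r}=\frac{r!}{n!}P^{(k)},\qquad \Delta_{n,r}=\disc(J_{n,r}).
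\]
The \emph{square-graph cone} $\C$ consists of the nonnegative linear
combinations of monomials in the $d_{ij}$. A polynomial matrix is an \emph{SOS
matrix} if it equals $A\tp A$ for some real polynomial matrix $A$. Two kinds of
formula have been proposed.

\begin{conjecture}[square graphs, \cite{AS}]\label{conj:graph}
For $2\le r\le n$ one has $\Delta_{n,r}\in\C$.
\end{conjecture}

\begin{conjecture}[sums of squares, {\cite[Conjectures 1.1 and 6.5]{RS}}]
\label{conj:sos}
For $2\le r\le n$ the Hermite matrix of $J_{n,r}$ is an SOS matrix over
$\bR[x]$. In particular, $\Delta_{n,r}$ is a sum of squares in the root
differences.
\end{conjecture}

The scalar question for $k=1$ is due to Sottile and Mukhin, and Sanyal,
Sturmfels and Vinzant \cite{SSV} answered it. Riener and Shapiro
\cite[Theorems 1.3--1.5]{RS} settled both conjectures for $r\le4$. They proved
Conjecture~\ref{conj:sos} in this range, and showed that
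\begin{equation}\label{eq:RS}
\Delta_{n,2},\ \Delta_{n,3}\in\C\ \text{ for all }n,\qquad
\Delta_{n,4}\in\C\iff n\le22 .
\end{equation}
Thus Conjecture~\ref{conj:graph} fails at $(n,k)=(23,19)$. They left its status
for $r\ge5$ and $k\ge1$ open. Our first result decides it for all but finitely
many pairs.

\begin{theorem}\label{thm:graphs}
For every $k\ge1$ there is an integer $\rho(k)$ such that, for $r\ge2$, we have
$\Delta_{k+r,r}\in\C$ if and only if $r\le\rho(k)$. Moreover,
\[
\rho(1)=5,\qquad 4\le\rho(k)\le4\sqrt k+1\quad(2\le k\le18),\qquad
\rho(k)=3\quad(k\ge19).
\]
In particular:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\disc(P')\in\C$ if and only if $n\le6$, and the counterexample to
Conjecture~\ref{conj:graph} with the smallest $n$ occurs at $n=7$;
\item for $n\ge36$, $\disc(P^{(k)})\in\C$ if and only if $k\in\{0,n-3,n-2\}$.
\end{enumerate}
\end{theorem}

The lower bounds for $k\ge2$ and the value for $k\ge19$ use \eqref{eq:RS}, whose
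quartic part is proved in \cite{RS} by exact computer calculation. The rest can
be checked by hand. The theorem is not a complete classification: our best bounds
leave $135$ pairs undecided (Section~\ref{sec:questions}).

Conjecture~\ref{conj:sos} has a different status. Br\"and\'en \cite{Br} found
linear matrix inequalities for the hyperbolicity cones of the elementary
symmetric polynomials. Kummer \cite{Ku} extended them to symmetric matrices and
deduced sum-of-squares certificates for Wronskians. Recently, Sawall and
Schweighofer \cite[Section~5.2]{SaS} factored the B\'ezout matrix of an
elementary symmetric polynomial and its directional derivative through a pencil
that is positive semidefinite on the hyperbolicity cone. In the direction
$(1,\dots,1)$ their factorization implies Conjecture~\ref{conj:sos}, so we do not
claim that statement as new. Our second result shows that the phenomenon is not
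special to derivatives, and characterizes the operators for which it occurs.

For a polynomial $f$ of degree $D$ in $t$, the \emph{B\'ezout matrix} $B(f)$ is
the $D\times D$ coefficient matrix of
\[
B_f(s,t)=\frac{f(s)f'(t)-f'(s)f(t)}{s-t}.
\]
For monic $f$ it is an SOS matrix exactly when the Hermite matrix is. We count
the zero polynomial as real-rooted.

\begin{theorem}\label{thm:preservers}
Let $T$ be a linear map from the real polynomials of degree at most $n$ to
$\bR[t]$. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $T$ sends real-rooted polynomials to real-rooted polynomials.
\item $B(TP)$ is an SOS matrix over $\bR[x_1,\dots,x_n]$.
\item $B\bigl(T\det(tI-X)\bigr)$ is an SOS matrix over the polynomials in the
entries of a generic real symmetric $n\times n$ matrix $X$.
\end{enumerate}
If these conditions hold, then $\disc(TP)$ is a sum of squares of polynomials in
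the roots, and $\disc\bigl(T\det(tI-X)\bigr)$ is a sum of squares of polynomials
in the entries of $X$.
\end{theorem}

For the identity operator this is the classical theorem on the discriminant of a
symmetric matrix \cite{Il,Lax}. The theorem also covers polar derivatives,
multiplier sequences, the backward heat flow and convolution with a fixed
real-rooted polynomial. Hermite matrices were known to be SOS matrices when a
power of the polynomial has a definite determinantal representation \cite{NPT}.
We need no such representation of $TP$. We use only one for the two-variable
symbol of $T$, which comes from the theorems of Borcea--Br\"and\'en and
Helton--Vinnikov. The main new tool is an identity that carries the resulting
certificate through polarization (Proposition~\ref{prop:matching}).

For derivatives the method gives a closed formula. Let $\M_j$ be the set of
matchings with $j$ edges on $[n]=\{1,\dots,n\}$. For $M\in\M_j$ put
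$d_M=\prod_{\{i,l\}\in M}d_{il}$, and let $\overline M$ be the set of uncovered
indices. Write $(n)_j=n(n-1)\cdots(n-j+1)$ and
\begin{equation}\label{eq:cj}
c_j=\frac{j!\,(n-2j+1)}{\bigl((n)_{2j}\bigr)^2}\qquad(1\le j\le n/2).
\end{equation}

\begin{theorem}\label{thm:explicit}
Let $2\le r\le n$. For $M\in\M_j$ let $J_M$ be the polynomial $J_{n-2j,\,r-1-j}$
formed from the roots $x_i$ with $i\in\overline M$. Then
\[
B_{J_{n,r}}(s,t)=r\,J_{n,r-1}(s)J_{n,r-1}(t)
+\sum_{j=1}^{\min(r-1,\,k+1)}(r)_{j+1}\,(k)_{j-1}\,c_j
\sum_{M\in\M_j}d_M\,J_M(s)J_M(t).
\]
\end{theorem}

The following table collects the answers for derivatives.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
$k$ & Square graphs & Hermite-matrix SOS\\
\midrule
$0$ & All $r$ & All $r$\\
$1$ & Exactly $r\le5$ & All $r$\\
$2\le k\le18$ & Yes for $r\le4$, no for $r>4\sqrt k+1$ & All $r$\\
$k\ge19$ & Exactly $r\le3$ & All $r$\\
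\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:prelim} fixes the tools. Section~\ref{sec:sextic} gives a
square-graph certificate for $(n,k)=(6,1)$, and Section~\ref{sec:obstruction}
gives the obstructions and proves Theorem~\ref{thm:graphs}.
Section~\ref{sec:sos} proves Theorem~\ref{thm:preservers}.
Section~\ref{sec:explicit} treats derivatives and finite free convolutions, and
Section~\ref{sec:questions} records what remains open.

\section{Graph monomials, B\'ezout matrices and polarization}\label{sec:prelim}

\subsection{Graph monomials and derivatives}
The cone in \cite{AS,RS} is generated by symmetrized monomials in the $d_{ij}$.
By averaging over $\Sym_n$, a symmetric form lies in that cone if and only if it
lies in $\C$. We use two elementary facts about derivatives
\cite[Proposition~2.2 and the proof of Lemma~2.9]{RS}. First,
\begin{equation}\label{eq:average}
J_{n,r}(t)=\binom nr^{-1}\sum_{|S|=r}\ \prod_{i\in S}(t-x_i).
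\end{equation}
Second, if the $x_i$ are real, then every multiple root of $P^{(k)}$ is a root of
$P$ of multiplicity at least $k+2$.

\subsection{B\'ezout and Hermite matrices}
Let $f=\sum_{i\le D}f_it^i$ have degree $D$ and roots $\theta_1,\dots,\theta_D$.
Then
\[
B_f(s,t)=\sum_l\frac{f(s)}{s-\theta_l}\cdot\frac{f(t)}{t-\theta_l}.
\]
Hence $B(f)=WH(f)W\tp$, where $H(f)=\bigl(\sum_l\theta_l^{i+j}\bigr)$ is the
Hermite matrix and $W=(f_{i+j+1})$, with $0\le i,j<D$. Since
$\det W=\pm f_D^D$, we have
\begin{equation}\label{eq:det}
\det B(f)=f_D^2\disc(f).
\end{equation}
For monic $f$ the matrix $W$ has a polynomial inverse, so $B(f)$ is an SOS matrix
if and only if $H(f)$ is. By Hermite's criterion, a real polynomial is
real-rooted if and only if its B\'ezout matrix is positive semidefinite
\cite{KN}. The next lemma allows denominators in $t$.

\begin{lemma}\label{lem:denominators}
Let $\mathcal A$ be a real polynomial ring and $f\in\mathcal A[t]$. If
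$B_f(s,t)=\sum_\nu\phi_\nu(s)\phi_\nu(t)$ with finitely many
$\phi_\nu\in\mathcal A\otimes\bR(t)$, then $B(f)$ is an SOS matrix over
$\mathcal A$.
\end{lemma}

\begin{proof}
Write $\phi_\nu=\sum_ia_{\nu i}\beta_i(t)$, where $a_{\nu i}\in\mathcal A$, the
$\beta_i\in\bR(t)$ are linearly independent over $\bR$, and $\beta_i=t^i$ for
$0\le i<D$. For any other index $i$, the coefficient of $\beta_i(s)\beta_i(t)$
gives $\sum_\nu a_{\nu i}^2=0$, so $a_{\nu i}=0$. Thus $B(f)=A\tp A$ with
$A=(a_{\nu i})_{0\le i<D}$.
\end{proof}

\subsection{Polarization}
Let $S\subseteq[n]$ have $m$ elements. The \emph{polarization} $\pi_S$ is the
linear map on polynomials of degree at most $m$ in $w$ given by
\[
\pi_S(w^j)=\binom mj^{-1}e_j(x_i:i\in S),
\]
where $e_j$ is the elementary symmetric polynomial. Thus $\pi_Sg$ is the unique
symmetric multiaffine polynomial that equals $g(w)$ when all $x_i=w$. In
particular, polarization commutes with affine changes of variable. For
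polynomials of degree at most $m$ in each of $w,w'$ we define $\Pi_S$ linearly by
\[
\Pi_S\bigl(g(w)h(w')\bigr)=(\pi_Sg)(\pi_Sh).
\]
We omit the subscript when $S=[n]$. If $\kappa_1,\dots,\kappa_m$ have degree at
most one in each of $w,w'$, then multilinearity gives
\begin{equation}\label{eq:random}
\Pi_S(\kappa_1\cdots\kappa_m)
=\mathbb E\prod_{l=1}^m\kappa_l(x_{\sigma(l)},x_{\tau(l)}),
\end{equation}
where $\sigma,\tau:[m]\to S$ are independent uniformly random bijections.

By \eqref{eq:average}, $\pi\bigl((t-w)^r\bigr)=J_{n,r}(t)$. The case $r=n$ shows
that every linear operator $T$ satisfies
\begin{equation}\label{eq:symbol}
TP=\pi G_T,\qquad G_T(t,w)=T\bigl[(t-w)^n\bigr].
\end{equation}
We call $G_T$ the \emph{symbol} of $T$.

\section{A square-graph certificate for the first derivative}\label{sec:sextic}

For an integer weighting $\mu$ of the pairs in $[N]$, put
$g_\mu=\prod_{i<j}d_{ij}^{\,1-\mu_{ij}}$, and let $\mu(S)$ be the total weight of
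the pairs inside $S$. Call $S$ \emph{tight} if $\mu(S)=|S|-1$. Call $\mu$
\emph{admissible} if $[N]$ is tight and $\mu(S)\le|S|-1$ for every nonempty $S$.
In that case $g_\mu$ is a monomial in the $d_{ij}$, of degree $(N-1)(N-2)$ in
$x$.

We use five admissible weightings on $[6]$. They equal $1$ on the pairs
\[
\begin{array}{ll}
\mu^1:\ 12,13,14,15,16,\qquad&\mu^2:\ 12,13,14,15,56,\\
\mu^3:\ 12,13,14,45,46,&\mu^4:\ 12,13,34,15,56,\\
\mu^5:\ 12,23,34,14,25,46,&
\end{array}
\]
and vanish on all other pairs, except that $\mu^5_{13}=-1$. The first four are
trees, and their tight sets are the vertex sets of subtrees. The tight triples of
$\mu^5$ are $124$, $234$, $125$, $235$, $146$, $346$, and its tight four-sets are
$1234$, $1245$, $2345$, $1246$, $2346$. Let $\Gamma_i$ be the sum of $g_{\mu^i}$
over all $720$ permutations of the variables.

\begin{proposition}[five-graph certificate]\label{prop:sextic}
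For $n=6$,
\begin{equation}\label{eq:sextic}
\disc(P')=\frac{227}{30}\,\Gamma_1+\frac{160}3\,\Gamma_2+\frac{45}2\,\Gamma_3
+32\,\Gamma_4+9\,\Gamma_5 .
\end{equation}
\end{proposition}

\begin{proof}
We merge variables until only three remain. The \emph{contraction} of a form $g$
along the pair $ij$ is $g|_{x_j=x_i}$ divided by $\prod_{l\ne i,j}d_{il}$.

For admissible $\mu$, the contraction of $g_\mu$ is zero unless $\mu_{ij}=1$. If
$\mu_{ij}=1$, it is $g_{\mu'}$, where the admissible weighting $\mu'$ is obtained
by merging $i$ and $j$ and adding parallel weights. On three points an admissible
weighting has the values $1,1,0$. Its monomial is $d_{AB}$, where $AB$ is the
pair of weight zero, and we call the third point its \emph{center}.

For positive multiplicities $m=(m_1,\dots,m_N)$ put
\[
\Theta_m=\disc\Bigl(\sum_im_i\prod_{j\ne i}(t-x_j)\Bigr),
\]
so that $\disc(P')=\Theta_{(1,\dots,1)}$. The formula
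$\disc((t-x_i)f)=f(x_i)^2\disc(f)$ shows that the contraction of $\Theta_m$ along
$ij$ is $(m_i+m_j)^2\Theta_{m'}$, where $m'$ merges the two multiplicities. For
three points,
\begin{equation}\label{eq:three}
\Theta_m=\sum_{\{A,B\}}\bigl(m_C(m_1+m_2+m_3)-m_Am_B\bigr)d_{AB},
\end{equation}
where $C$ is the third point. Indeed, both sides are translation-invariant
quadratic forms, and they agree on the three diagonals.

Contractions inside disjoint sets commute. Up to relabeling there are therefore
four sequences of three contractions, listed in the table below by the sets they
create. A relabeling of $g_{\mu^i}$ survives a sequence exactly when all these
sets are tight. For the four sequences we thus count, respectively:
\begin{itemize}
\item the partitions into three tight pairs;
\item the tight triples together with a disjoint tight pair;
\item the tight triples together with a tight four-set containing them;
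\item the unordered pairs of disjoint tight pairs with tight union.
\end{itemize}
We sort each count by the resulting center. The column $L$ gives the number of
permutations that put one such configuration in the stated position; note that
every tight triple contains exactly two tight pairs. The last column is the
corresponding coefficient in the contraction of $\disc(P')$, computed from
\eqref{eq:three}.
\[
\begin{array}{llrrrrrrr}
\toprule
\text{sets created}&\text{center}&\mu^1&\mu^2&\mu^3&\mu^4&\mu^5&L&\disc(P')\\
\midrule
12,\ 34,\ 56&56&0&0&0&1&0&16&64\cdot8\\
12,\ 123,\ 45&123&0&3&0&4&0&8&144\cdot16\\
&45&0&0&4&0&8&8&144\cdot9\\
&6&0&0&0&0&0&8&0\\
12,\ 123,\ 1234&1234&30&15&14&7&10&8&576\cdot23\\
&5&0&3&0&4&0&4&576\cdot2\\
12,\ 34,\ 1234&1234&0&3&4&2&6&16&256\cdot23\\
&5&0&0&0&2&0&8&256\cdot2\\
\bottomrule
\end{array}
\]
The omitted centers follow by symmetry. In each row, weight the five counts by
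the coefficients in \eqref{eq:sextic}, add, and multiply by $L$. The result is
the last entry. Hence all threefold contractions of the difference $\Phi$ of the
two sides of \eqref{eq:sextic} vanish.

A form that vanishes on $x_i=x_j$ and is symmetric in $x_i,x_j$ is divisible by
$d_{ij}$. A twofold contraction of $\Phi$ has degree $6$, vanishes on all six
diagonals, and is symmetric in two untouched variables. It is divisible by a form
of degree $7$, so it is zero. A single contraction then has degree $12$, vanishes
on ten diagonals, and is symmetric in four variables. It is divisible by a form
of degree $16$, so it is zero. Finally, $\Phi$ has degree $20$ and is divisible
by $\prod_{i<j}d_{ij}$, which has degree $30$. Thus $\Phi=0$.
\end{proof}

\section{Obstructions to square graphs}\label{sec:obstruction}

Both obstructions rest on the fact that leading terms cannot cancel in a
nonnegative combination of monomials in the $d_{ij}$. The first shows that
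failure persists when $k$ is fixed and $n$ grows. For $r=4$ the underlying
expansion appears, in another form, in \cite[Lemma~5.2]{RS}.

\begin{lemma}[removing a root]\label{lem:heredity}
Let $r\ge3$, and suppose that $\Delta_{n,r}$ is a combination of monomials in the
$d_{ij}$ with positive coefficients. Then each of these monomials has degree at
most $2r-2$ in every variable, and $\Delta_{n-1,r-1}\in\C$.
\end{lemma}

\begin{proof}
By \eqref{eq:average}, $J_{n,r}$ equals $-\frac rnx_nJ_{n-1,r-1}$ plus terms free
of $x_n$. The discriminant in degree $r$ is a form of degree $2r-2$ in the
coefficients, and on monic polynomials of degree $r-1$ it restricts to their
discriminant. Hence
\[
\Delta_{n,r}=(r/n)^{2r-2}\Delta_{n-1,r-1}\,x_n^{2r-2}
+\text{lower powers of }x_n .
\]
The leading coefficient in $x_n$ of a monomial in the $d_{ij}$ is again such a
monomial. Comparing leading coefficients proves both claims.
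\end{proof}

The second obstruction comes from moving a single root out of a large cluster.

\begin{proposition}[cluster obstruction]\label{prop:obstruction}
If $p(r-p)>4k$ for some integer $p$ with $1\le p\le k$, then
$\Delta_{n,r}\notin\C$.
\end{proposition}

\begin{proof}
Put
\[
b=p+1,\qquad \alpha=r-p-2,\qquad a=k+\alpha .
\]
Then $a+1+b=n$ and $b\le k+1$. Also $\alpha\ge3$, since $r-p>4$. For
$P=t^a(t-z)(t-1)^b$ we have
\[
J_{n,r}(t)=t^\alpha Q_z(t),
\]
where $Q_z$ is monic of degree $b+1$ and $Q_z(0)=cz$ with a constant $c\ne0$. Let
$f(z)=\disc(Q_z)$. The roots of $Q_0$ are $0$ and nonzero numbers
$\theta_1,\dots,\theta_b$. The latter are distinct because $b\le k+1$, so
$f(0)>0$.

\emph{Step 1: if $\Delta_{n,r}\in\C$, then $-f'(0)\le2b\,f(0)$.}
Fix distinct reals $y_1,\dots,y_a$ and substitute
\[
x=(\varepsilon y_1,\dots,\varepsilon y_a,z,1,\dots,1),\qquad z\ne0 .
\]
As $\varepsilon\to0$, exactly $b+1$ roots of $J_{n,r}$ tend to the roots of
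$Q_z$. The other $\alpha$ roots, divided by $\varepsilon$, tend to the roots of
$J_{a,\alpha}$ formed from $y$. Indeed,
$\varepsilon^{-\alpha}P^{(k)}(\varepsilon t)$ tends to
$\pm z\,\partial_t^k\prod_i(t-y_i)$. Therefore
\[
\lim_{\varepsilon\to0}\varepsilon^{-\alpha(\alpha-1)}\Delta_{n,r}(x)
=\Delta_{a,\alpha}(y)\,(cz)^{2\alpha}f(z),\qquad \Delta_{a,\alpha}(y)>0 .
\]
Each monomial in a positive representation of $\Delta_{n,r}$ either vanishes
under this substitution or has the form
$\varepsilon^{2e}\bigl(Cz^{2i}(1-z)^{2j}+O(\varepsilon)\bigr)$ with $C>0$. Here
$i+j\le r-1$ by Lemma~\ref{lem:heredity}, and $2e\ge\alpha(\alpha-1)$ because the
limit is finite. Consequently
\[
z^{2\alpha}f(z)=\sum_{i+j\le r-1}\gamma_{ij}\,z^{2i}(1-z)^{2j},
\qquad\gamma_{ij}\ge0 .
\]
Letting $z\to0$ shows that $\gamma_{ij}=0$ for $i<\alpha$. Thus
$f(0)=\sum_j\gamma_{\alpha j}$ and $-f'(0)=\sum_j2j\gamma_{\alpha j}$, where
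$j\le r-1-\alpha=b$. This proves Step~1.

\emph{Step 2: computation of $f'(0)$.}
Put $h=z/(a+1)$, so that $t^a(t-z)=(t-h)^{a+1}+O(z^2)$. The affine map
$t\mapsto h+(1-h)t$ sends $0,1$ to $h,1$. Hence, coefficientwise,
\[
t^\alpha Q_z(t)=(t-h)^{\alpha+1}\prod_{i=1}^b\bigl(t-h-(1-h)\theta_i\bigr)
+O(z^2).
\]
The $\theta_i$ are simple and nonzero, so $Q_z$ has the roots
$h+(1-h)\theta_i+O(z^2)$. Comparing sums of roots shows that its remaining root
is $(\alpha+1)h+O(z^2)$. It follows that
\[
f(z)=(1-h)^{b(b-1)}\prod_{i<j}(\theta_i-\theta_j)^2
\prod_i\bigl((1-h)\theta_i-\alpha h\bigr)^2+O(z^2).
\]
The $k$-th derivative of $t^{a+1}(1-t)^b$ is
$(a+1)_kt^{\alpha+1}-b(a+2)_kt^{\alpha+2}+\cdots$, which gives
$\sum_i1/\theta_i=b(a+2)/(\alpha+2)$. Hence
\[
-\frac{f'(0)}{f(0)}
=\frac b{a+1}\Bigl(b+1+\frac{2\alpha(a+2)}{\alpha+2}\Bigr)
=2b+\frac{b\,\bigl((b-1)(\alpha+2)-4k\bigr)}{(a+1)(\alpha+2)} .
\]
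Since $(b-1)(\alpha+2)=p(r-p)>4k$, this contradicts Step~1.
\end{proof}

\begin{example}[the smallest counterexample]
For $(n,k)=(7,1)$ take $p=1$, so that $P=t^4(t-z)(t-1)^2$. By \eqref{eq:three},
$f(z)$ is a positive multiple of
\[
(1-z)^2\bigl(10z^2+26(1-z)^2-1\bigr).
\]
Thus $-f'(0)/f(0)=102/25$, which exceeds $2b=4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Fix $k\ge1$. The set of $r\ge2$ with $\Delta_{k+r,r}\in\C$ contains $2$ and $3$
by \eqref{eq:RS}. It is an interval by Lemma~\ref{lem:heredity}, and it is finite
by Proposition~\ref{prop:obstruction}. Let $\rho(k)$ be its maximum. By
\eqref{eq:RS}, $\rho(k)\ge4$ if and only if $k\le18$.

Proposition~\ref{prop:obstruction} bounds $\rho(k)$ by the largest $r$ such that
$p(r-p)\le4k$ for all $1\le p\le k$. This bound $\bar\rho(k)$ takes the following
values, each of which is at most $4\sqrt k+1$:
\begin{equation}\label{eq:table}
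\setlength{\arraycolsep}{3.5pt}
\begin{array}{c*{18}{r}}
\toprule
k&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\
\midrule
\bar\rho(k)&5&6&7&8&9&9&10&11&12&12&13&13&14&15&15&16&16&17\\
\bottomrule
\end{array}
\end{equation}
Together with Proposition~\ref{prop:sextic} this gives $\rho(1)=5$. Every pair
with $n\le6$ other than $(n,k)=(6,1)$ has $k=0$ or $r\le4$, which proves (a).
Part (b) follows because $k+\bar\rho(k)\le35$ for $k\le18$.
\end{proof}

\section{An SOS certificate for every preserver}\label{sec:sos}

By \eqref{eq:symbol}, $B_{TP}$ is obtained by polarizing an expression in the
symbol of $T$. For a determinantal symbol this expression splits into two terms,
one divisible by $s-t$ and one by $w-w'$. The first is easily handled. The second
does not vanish after polarization, and we begin by computing what it becomes.

\subsection{The matching identity}
Let $R=(R_{ij})_{i,j\in\{0,1\}}$ be a $2\times2$ matrix of variables. For a form
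$F$ in $R$, let $F^\flat(w,w')$ be its value at $R_{ij}=w^i(w')^j$. We use
Cayley's operator $\Omega$ and a first-order operator $\delta$ that commutes with
it:
\[
\Omega=\frac{\partial^2}{\partial R_{00}\,\partial R_{11}}
-\frac{\partial^2}{\partial R_{10}\,\partial R_{01}},\qquad
\delta=\frac\partial{\partial R_{10}}-\frac\partial{\partial R_{01}} .
\]

\begin{proposition}[matching identity]\label{prop:matching}
For every form $F$ of degree $n-1$ in $R$,
\[
\Pi\bigl((w-w')F^\flat\bigr)=-\sum_{1\le j\le n/2}c_j\sum_{M\in\M_j}d_M\,
\Pi_{\overline M}\bigl((\Omega^{j-1}\delta F)^\flat\bigr).
\]
\end{proposition}

\begin{proof}
Let $|S|=m$ and let $F$ have degree $m-1$. For $m=1$ we have
$\Pi_S((w-w')F^\flat)=0$. For $m\ge2$ we claim that
\begin{equation}\label{eq:step}
\Pi_S\bigl((w-w')F^\flat\bigr)=\frac1{m^2(m-1)^2}\sum_{\{i,j\}\subseteq S}d_{ij}\,
\Pi_{S\setminus\{i,j\}}\Bigl((w-w')(\Omega F)^\flat-(m-1)(\delta F)^\flat\Bigr).
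\end{equation}
The form $\Omega F$ has degree $m-3$ or is zero, so \eqref{eq:step} can be
iterated. A matching with $j$ edges then arises in $j!$ orders, and the last step
has $m-1=n-2j+1$. This gives the coefficients \eqref{eq:cj}.

Powers of linear forms span the forms of degree $m-1$. It therefore suffices to
prove \eqref{eq:step} for $F=\lambda^{m-1}$, where
\[
\lambda=\alpha R_{00}+\beta R_{10}+\gamma R_{01}+\eta R_{11},\qquad
\kappa=\lambda^\flat=\alpha+\beta w+\gamma w'+\eta ww' .
\]
Apply \eqref{eq:random} with $\kappa_1=w-w'$ and $\kappa_l=\kappa$ for $l\ge2$.
Condition on $\sigma(1)=i$ and $\tau(1)=j$, an event of probability $1/m^2$. The
terms with $i=j$ vanish. For $i\ne j$, the positions $\sigma^{-1}(j)$ and
$\tau^{-1}(i)$ coincide with probability $1/(m-1)$, and the other positions are
filled uniformly from $S\setminus\{i,j\}$. So the conditional expectation is
\[
(x_i-x_j)\,\Pi_{S\setminus\{i,j\}}\Bigl(\frac1{m-1}\kappa(x_j,x_i)\,\kappa^{m-2}
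+\frac{m-2}{m-1}\kappa(w,x_i)\kappa(x_j,w')\,\kappa^{m-3}\Bigr),
\]
where the second term is absent for $m=2$. Direct expansion gives
\begin{align*}
\kappa(x_j,x_i)-\kappa(x_i,x_j)&=-(x_i-x_j)(\beta-\gamma),\\
\kappa(w,x_i)\kappa(x_j,w')-\kappa(w,x_j)\kappa(x_i,w')
&=(x_i-x_j)\bigl((\alpha\eta-\beta\gamma)(w-w')-(\beta-\gamma)\kappa\bigr).
\end{align*}
The pairs $(i,j)$ and $(j,i)$ together thus contribute
\[
\frac{d_{ij}}{m^2}\,\Pi_{S\setminus\{i,j\}}
\Bigl(\frac{m-2}{m-1}(\alpha\eta-\beta\gamma)(w-w')\kappa^{m-3}
-(\beta-\gamma)\kappa^{m-2}\Bigr).
\]
This is \eqref{eq:step}, because
$\Omega F=(m-1)(m-2)(\alpha\eta-\beta\gamma)\lambda^{m-3}$ and
$\delta F=(m-1)(\beta-\gamma)\lambda^{m-2}$.
\end{proof}

\begin{corollary}\label{cor:master}
Let $G(t,w)$ have degree at most $n$ in $w$, let $\dot G=\partial G/\partial t$,
and put $f=\pi G$. Suppose that
\begin{equation}\label{eq:hyp}
G(s,w)\dot G(t,w')-\dot G(s,w)G(t,w')=(s-t)K+(w-w')F^\flat,\qquad
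\delta F=-(s-t)F_1,
\end{equation}
where $F$ is a form of degree $n-1$ in $R$ with coefficients depending on $s,t$.
Then
\begin{equation}\label{eq:master}
B_f(s,t)=\Pi K+\sum_{1\le j\le n/2}c_j\sum_{M\in\M_j}d_M\,
\Pi_{\overline M}\bigl((\Omega^{j-1}F_1)^\flat\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Apply $\Pi$ to the first equation in \eqref{eq:hyp}. The left side becomes
$(s-t)B_f(s,t)$. Now use Proposition~\ref{prop:matching} and divide by $s-t$.
\end{proof}

\subsection{Gram forms}
Let $\K$ be a real algebra of polynomials or rational functions in $t$ and
possibly other variables. A \emph{Gram form} of degree $p$ over $\K$ is a finite
sum
\[
F=\sum_\nu\psi_\nu(s)\tp R^{\otimes p}\,\psi_\nu(t),\qquad\psi_\nu\in\K^{2^p}.
\]
Products of Gram forms are Gram forms.

\begin{lemma}\label{lem:gram}
Let $F$ be a Gram form of degree $p$ over $\K$.
\begin{enumerate}[label={\rm(\alph*)}]
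\item $F^\flat=\sum_\nu\phi_\nu(s,w)\phi_\nu(t,w')$, where $\phi_\nu\in\K[w]$ has
degree at most $p$.
\item $\Omega F$ is a Gram form.
\item For every vector $\omega$ over $\K$ of the appropriate size,
$\omega(s)\tp\bigl(\bigwedge^p(R\otimes I_n)\bigr)\omega(t)$ is a Gram form.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), substitute $R=(1,w)\tp(1,w')$. For (b), note that
$\Omega(R_{ij}R_{i'j'})=\epsilon_{ii'}\epsilon_{jj'}$, where $\epsilon$ is the
skew-symmetric $2\times2$ matrix with $\epsilon_{01}=1$. The product rule then
gives
\[
\Omega\,R^{\otimes p}=\sum_{l<m}C_{lm}\tp\,R^{\otimes(p-2)}\,C_{lm},
\]
where the constant matrix $C_{lm}$ contracts the tensor factors $l$ and $m$ with
$\epsilon$. For (c), we have $\bigwedge^pZ=\iota\tp Z^{\otimes p}\iota$, where
$\iota$ is the isometric embedding of the exterior power in the tensor power.
After a permutation of coordinates, $(R\otimes I_n)^{\otimes p}$ is a direct sum
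of copies of $R^{\otimes p}$.
\end{proof}

So if $F_1$ is a Gram form, every term in the double sum of \eqref{eq:master} is
a sum of products $\phi(s)\phi(t)$. The next lemma transfers such sums from roots
to matrices. A passage of the same kind, through exterior powers, underlies
\cite{Ku}.

\begin{lemma}\label{lem:matrix}
Let $x_1,\dots,x_n$ be the eigenvalues of the symmetric matrix $X$. Let
$0\le j\le n/2$, and let $\phi\in\bR(t)[w]$ have degree at most $n-2j$. Then
\[
\sum_{M\in\M_j}d_M\,(\pi_{\overline M}\phi)(s)\,(\pi_{\overline M}\phi)(t)
=\sum_\nu\chi_\nu(s)\chi_\nu(t)
\]
for finitely many $\chi_\nu\in\bR[X]\otimes\bR(t)$.
\end{lemma}

\begin{proof}
Let $Z$ be the $2n\times n$ matrix with blocks $I$ and $X$, and put
$F_X=\det\bigl(Z\tp(R\otimes I_n)Z\bigr)$. By Cauchy--Binet and
Lemma~\ref{lem:gram}(c), this is a Gram form over $\bR[X]$. Diagonalizing $X$
gives $F_X=\prod_i\lambda_i$ with $\lambda_i=(1,x_i)R(1,x_i)\tp$. Since
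$\Omega(\lambda_i\lambda_l)=d_{il}$, we obtain
\[
(\Omega^jF_X)^\flat=j!\sum_{M\in\M_j}d_M\,q_M(w)q_M(w'),\qquad
q_M(w)=\prod_{i\in\overline M}(1+wx_i).
\]
By Lemma~\ref{lem:gram}, the left side is a sum of products $q(w)q(w')$ with
$q\in\bR[X][w]$ of degree at most $n-2j$. Now $\pi_{\overline M}\phi$ is a linear
function of the coefficients of $q_M$. This function has coefficients in $\bR(t)$
and does not depend on $M$. Apply it in both variables.
\end{proof}

\subsection{Determinantal symbols}

\begin{proposition}\label{prop:pencil}
Let $G(t,w)=\det(tUU\tp+wVV\tp+C)$, where $U,V,C$ are real matrices, $C$ is
symmetric, and $V$ has $n$ columns. Suppose that $G(t,0)\not\equiv0$. Then
$B(\pi G)$, regarded as a function of a symmetric matrix $X$ with eigenvalues
$x_1,\dots,x_n$, is an SOS matrix over $\bR[X]$.
\end{proposition}

\begin{proof}
We verify \eqref{eq:hyp}. Put $L(t)=tUU\tp+C$ and $\ell(t)=\det L(t)$, and write
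\[
N=L(s)+wVV\tp,\qquad N'=L(t)+w'VV\tp .
\]
By Jacobi's formula, the left side of the first equation in \eqref{eq:hyp} is
\[
\tr\bigl(U\tp(\det N\adj N'-\det N'\adj N)U\bigr)
=\tr\bigl(U\tp\adj N'\,(N-N')\adj N\,U\bigr).
\]
Let $u,u'$ range over the columns of $U$. Since
$N-N'=(s-t)UU\tp+(w-w')VV\tp$, this trace equals $(s-t)K+(w-w')K_1$, where
\[
K=\sum_{u,u'}(u\tp\adj N\,u')(u\tp\adj N'\,u'),\qquad
K_1=\sum_u(V\tp\adj N'\,u)\tp(V\tp\adj N\,u).
\]
The entries of $\adj N$ have degree at most $n$ in $w$. Thus $K$ is a sum of
products $\phi(s,w)\phi(t,w')$ with $\deg_w\phi\le n$.

To treat $K_1$, define a symmetric matrix and vectors by
\[
Y(t)=V\tp L(t)^{-1}V,\qquad v_u(t)=V\tp\adj L(t)\,u .
\]
We have $\det N=\ell(s)\det(I+wY(s))$ and $(I+wY(s))V\tp=V\tp L(s)^{-1}N$.
Therefore
\[
V\tp\adj N\,u=\adj(I+wY(s))\,v_u(s).
\]
Let $Z(t)$ be the $2n\times n$ matrix with blocks $I$ and $Y(t)$, and put
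\begin{align*}
E&=Z(s)\tp(R\otimes I_n)Z(t)=R_{00}I+R_{10}Y(s)+R_{01}Y(t)+R_{11}Y(s)Y(t),\\
F&=\sum_uv_u(t)\tp\adj(E)\,v_u(s).
\end{align*}
Then $F$ is a form of degree $n-1$ in $R$. From
$E^\flat=(I+wY(s))(I+w'Y(t))$ we get $F^\flat=K_1$.

It remains to compute $\delta F$, which is zero if $n=1$. Let $n\ge2$. The
resolvent identity gives
\[
\delta E=Y(s)-Y(t)=-\frac{s-t}{\ell(s)\ell(t)}\sum_{u'}v_{u'}(s)v_{u'}(t)\tp .
\]
The summand of $F$ indexed by $u$ is the coefficient of $\varepsilon_1$ in
$\det\bigl(E+\varepsilon_1v_u(s)v_u(t)\tp\bigr)$. By the chain rule,
$\delta F=-(s-t)F_1$, where
\[
F_1=\frac1{\ell(s)\ell(t)}\sum_{u,u'}[\varepsilon_1\varepsilon_2]
\det\bigl(E+\varepsilon_1v_u(s)v_u(t)\tp+\varepsilon_2v_{u'}(s)v_{u'}(t)\tp\bigr)
\]
and the bracket extracts a coefficient. Append the rows $v_u(t)\tp$ and
$v_{u'}(t)\tp$ to $Z(t)$ to obtain a matrix $\widehat Z(t)$. The matrix in the
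last determinant is
\[
\widehat Z(s)\tp\bigl((R\otimes I_n)\oplus
\operatorname{diag}(\varepsilon_1,\varepsilon_2)\bigr)\widehat Z(t).
\]
By Cauchy--Binet, the coefficient of $\varepsilon_1\varepsilon_2$ is
$\omega(s)\tp\bigl(\bigwedge^{n-2}(R\otimes I_n)\bigr)\omega(t)$, where
$\omega(t)$ lists the maximal minors of $\widehat Z(t)$ that use both new rows.
By Lemma~\ref{lem:gram}(c), $F_1$ is a Gram form over $\bR(t)$.

By Corollary~\ref{cor:master} and Lemma~\ref{lem:gram}, $B_{\pi G}(s,t)$ is now a
sum of expressions of the kind treated in Lemma~\ref{lem:matrix}, with $j=0$
accounting for $\Pi K$. Lemmas~\ref{lem:matrix} and~\ref{lem:denominators} finish
the proof.
\end{proof}

\subsection{The characterization}
A real polynomial $G(t,w)$ is \emph{real stable} if it has no zero with
$\operatorname{Im}t>0$ and $\operatorname{Im}w>0$. We use three published results.
\begin{enumerate}[label={\rm(\roman*)}]
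\item (Borcea--Br\"and\'en \cite{BB1}.) Suppose that $T$ preserves
real-rootedness on polynomials of degree at most $n$. Then $G_T(t,w)$ is real
stable, or $G_T(t,-w)$ is real stable, or $Tp=\alpha(p)g+\beta(p)h$ for linear
functionals $\alpha,\beta$ and real-rooted polynomials $g,h$ with interlacing
zeros.
\item (Helton--Vinnikov \cite{HV}, in the form given in \cite{BB2}.) A real
stable polynomial in two variables of total degree $m\ge1$ equals
$\pm\det(tA_1+wA_2+C)$ for real symmetric $m\times m$ matrices with
$A_1,A_2\succeq0$.
\item (See \cite{CLR}.) A symmetric matrix of binary forms of a common degree
that is positive semidefinite at every real point is an SOS matrix.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:preservers}]
Restricting to diagonal $X$ shows that (c) implies (b). Assume (b). Every
real-rooted polynomial $p$ of degree at most $n$ is a limit of scalar multiples
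of monic real-rooted polynomials of degree $n$. Hence $B(Tp)\succeq0$, and
Hermite's criterion gives (a).

Assume (a). In the last case of (i), every real combination $\alpha g+\beta h$ is
real-rooted, by the Hermite--Kakeya--Obreschkoff theorem. So
$B(\alpha g+\beta h)$ is a positive semidefinite matrix of quadratic forms in
$\alpha,\beta$, and (iii) gives (c).

In the other two cases, replace $w$ by $\pm w+w_0$ for a suitable real $w_0$.
This only changes $X$ by an invertible affine substitution. We may thus assume
that $TP=\pi G$, where $G$ is real stable, $\deg_wG\le n$ and
$G(t,0)\not\equiv0$. If $G$ is constant there is nothing to prove. Otherwise
write $G$ as in (ii). Its top-degree part $\pm\det(tA_1+wA_2)$ is nonzero, so
$A_1+A_2$ is positive definite. Diagonalizing $A_1$ and $A_2$ simultaneously by
congruence shows that this part has degree $\operatorname{rank}A_2$ in $w$. Hence
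$\operatorname{rank}A_2\le n$, and we can write $A_1=UU\tp$ and $A_2=VV\tp$, where
$V$ has $n$ columns. Proposition~\ref{prop:pencil} gives (c).

Finally, let $f=T\det(tI-X)$ have leading coefficient $f_D\in\bR[X]$. By (c),
\eqref{eq:det} and Cauchy--Binet,
\[
f_D^2\disc(f)=\sum_\nu g_\nu^2,\qquad g_\nu\in\bR[X].
\]
It suffices to show that $f_D$ divides each $g_\nu$. Now $f_D$ is a linear
combination of the coefficients of $\det(tI-X)$, so it is affine in each diagonal
entry of $X$. If $f_D$ has total degree $j$, then, as a polynomial in the
diagonal entries, it contains $X_{11}\cdots X_{jj}$ with a nonzero constant
coefficient. Hence each irreducible factor of $f_D$ involves some diagonal entry,
and has degree one in it. The irreducible factors are therefore pairwise
distinct, and the real zeros of each are Zariski dense in its hypersurface. Every
$g_\nu$ vanishes at these zeros, so $f_D$ divides $g_\nu$. The statement about
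roots follows by taking $X$ diagonal.
\end{proof}

\section{Explicit Hermite-matrix certificates}\label{sec:explicit}

When the symbol is a product of linear factors, \eqref{eq:hyp} can be checked
directly.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $G=(t-w)^r$, so that $\pi G=J_{n,r}$. Put
\[
\lambda=stR_{00}-tR_{10}-sR_{01}+R_{11}.
\]
Then $\lambda^\flat=(s-w)(t-w')$ and $\delta\lambda=s-t$. So \eqref{eq:hyp} holds
with
\[
K=r(\lambda^\flat)^{r-1},\qquad F=-r\lambda^{r-1}R_{00}^k,\qquad
F_1=r(r-1)\lambda^{r-2}R_{00}^k .
\]
Since $\Omega(\lambda^pR_{00}^q)=pq\,\lambda^{p-1}R_{00}^{q-1}$, we have
\[
(\Omega^{j-1}F_1)^\flat=(r)_{j+1}(k)_{j-1}\,(s-w)^{r-1-j}(t-w')^{r-1-j}
\]
for $j\le\min(r-1,k+1)$, and zero for larger $j$. As
$\pi_{\overline M}\bigl((t-w)^{r-1-j}\bigr)=J_M(t)$, formula \eqref{eq:master} is
the asserted identity.
\end{proof}

For $r=4$ the term $j=3$ is the matching term of \cite[Theorem~6.3]{RS}. Replacing
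each $x_i$ by $x_i-x_n$ in the theorem and applying Cauchy--Binet writes every
$\Delta_{n,r}$ explicitly as a sum of squares in the root differences.

The method also allows the operator to vary. Consider
\[
f(t)=\frac1{n!}\sum_{\sigma\in\Sym_n}\ \prod_{l=1}^n
\bigl(t-y_l-z_l^2x_{\sigma(l)}\bigr).
\]
For $z_1=\dots=z_n=1$ this is the finite free additive convolution of $P$ with
$\prod_l(t-y_l)$. For $y=0$ it is the finite free multiplicative convolution of
$P$ with $\prod_l(t-z_l^2)$; see \cite{MSS}.

\begin{theorem}[finite free convolutions]\label{thm:convolution}
The Hermite matrix of $f$ is an SOS matrix over $\bR[x,y,z]$, and $\disc(f)$ is a
sum of squares in this ring. In particular, the discriminant of a finite free
additive convolution is a sum of squares of polynomials in the roots of its two
factors.
\end{theorem}

\begin{proof}
We have $f=\pi G$ with $G=\prod_l(t-y_l-z_l^2w)$. Put
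$\xi_l(t)=(t-y_l,\,-z_l^2)\tp$ and $\lambda_l=\xi_l(s)\tp R\,\xi_l(t)$. Then
\[
\lambda_l^\flat=(s-y_l-z_l^2w)(t-y_l-z_l^2w'),\qquad
\delta\lambda_l=z_l^2(s-t).
\]
The product rule shows that \eqref{eq:hyp} holds with
\[
K=\sum_l\prod_{i\ne l}\lambda_i^\flat,\qquad
F=-\sum_lz_l^2\prod_{i\ne l}\lambda_i,\qquad
F_1=\sum_{l\ne m}z_l^2z_m^2\prod_{i\ne l,m}\lambda_i .
\]
Here $K$ is a sum of products $\phi(s,w)\phi(t,w')$ with $\phi\in\bR[t,y,z,w]$,
and $F_1$ is a Gram form over $\bR[t,y,z]$. By \eqref{eq:master} and
Lemmas~\ref{lem:gram} and~\ref{lem:denominators}, $B(f)$ is an SOS matrix. Since
$f$ is monic, the claims follow.
\end{proof}

\section{Further questions}\label{sec:questions}

Two questions about square graphs remain.
\begin{enumerate}[label={\rm(\arabic*)}]
\item What is $\rho(k)$ for $2\le k\le18$? The undecided cases of
Conjecture~\ref{conj:graph} are the $135$ pairs with $2\le k\le18$ and
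$5\le r\le\bar\rho(k)$, where $\bar\rho$ is given in \eqref{eq:table}. Each is a
finite linear feasibility problem, and by Lemma~\ref{lem:heredity} a negative
answer for $r=5$ would determine $\rho(k)$. The smallest case is $(n,k)=(7,2)$.

\item The cluster obstruction is sharp for $k=1$. It is far from sharp for
$k\ge19$, where the separating functional of \cite{RS} applies. Is there one
family of inequalities that accounts for both obstructions?
\end{enumerate}

\end{document}
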